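\documentclass[a4paper,10pt]{article}

\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\Int}{\mathbb{Z}}
\newcommand{\Spc}{\mathcal{S}}
\newcommand{\Law}{\mathcal{M}}
\newcommand{\Flow}{\texttt{Flow}}
\newcommand{\Reg}{\texttt{Register}}
\newcommand{\Reader}{\texttt{Reader}}
\newcommand{\Knight}{\texttt{Knight}}
\newcommand{\Layer}{\texttt{Layer}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{athm}{Theorem}[section]
\newtheorem{alem}[athm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{cons}{Construction}
\newtheorem{adefn}{Definition}[section]
\theoremstyle{remark}
\newtheorem{rmk}{Remark}

\begin{document}

\title{Stochastic Reaction-Diffusion Networks That Sustain Arbitrary Periodic Patterns on the Infinite Lattice}
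\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that spatial patterns can survive molecular noise for all time in the reaction-diffusion master equation on $\Int^d$, $d\ge2$. For every periodic coloring of the lattice we give a mass-action network with a stationary distribution under which each site shows its prescribed color with probability as close to one as desired. Translation symmetry is therefore spontaneously broken. The networks are reversible and at most bimolecular, every species flows in and out, all species diffuse at the same rate, and the conclusion holds on an open set of rate constants. We first make each site behave as a finite automaton that learns its surroundings from the molecules it receives. We then have these automata run an error-correcting rule with all the symmetries of the lattice. For $d\ge3$, a single network sustains uncountably many patterns, including patterns with no period.
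\end{abstract}

\section{Introduction}

Chemical reactions coupled to diffusion can organize a uniform medium into a spatial pattern. This has been a standard explanation of biological form since the work of Turing \cite{turing}, and it is usually studied with differential equations for concentrations. When each small region holds a limited number of molecules, a stochastic model is needed. The usual one divides space into compartments, lets the molecules in each compartment react with stochastic mass-action kinetics, and lets every molecule perform a random walk between compartments. It is known as the reaction-diffusion master equation, and it was introduced largely to understand how fluctuations affect chemical self-organization \cite{gardiner,nicolis}.

On a finite periodic lattice, fluctuations always prevail in the end. If every species is supplied and removed, the Markov chain is irreducible. It has at most one stationary distribution, and that distribution looks the same at every site. A pattern can then only be a long-lived transient. On the infinite lattice there may be many stationary distributions, and a basic question arises: can a reaction-diffusion process with inflow and outflow of every species have a stationary distribution that is not translation invariant? If it can, which patterns are possible? To our knowledge, no example has been given.

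We answer the first question affirmatively in every dimension $d\ge2$, and we show that \textit{every periodic pattern is displayed, with any desired accuracy, by a stationary distribution of some bimolecular mass-action network}. No feature of the model protects the pattern from noise. Every reaction is reversible, any local change of the configuration can happen through reactions of positive rate, and the inflow and reaction rate constants may vary in an open set. All species perform the same symmetric random walk. In fact, the total molecule counts at different sites are independent Poisson variables, so the order lies entirely in the identity of the molecules. When the reactions of the same network are slowed down enough, the pattern disappears. Thus it is the result of a phase transition.

Our networks are designed for the proof, and they have a very large number of species. The pattern is selected by the initial condition, and the same network also has homogeneous stationary distributions. We therefore prove that patterns persist, and not that they emerge from a uniform state through a Turing instability. We do not treat $d=1$, or classical models such as the Brusselator.

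Much of the rigorous ergodic theory of these processes concerns uniqueness; see Chen \cite{chen04} for an account. Ding, Durrett, and Liggett \cite{ddl} proved ergodicity for one-species models with a reversible measure, and Neuhauser \cite{neuhauser} proved it for small migration rates. Chen \cite[Chapter 9]{chen05} asks whether a one-species model with polynomial rates and no absorbing state can have more than one stationary distribution. Our results answer the corresponding question for several species, although not the one-species question. Work on stochastic Turing patterns \cite{biancalani,butler,cao} uses large-volume expansions and simulations on finite lattices, and does not address broken symmetry in infinite volume. For cellular automata, Toom \cite{toom} showed how a local rule can preserve a configuration against noise. Bennett and Grinstein \cite{bennett} emphasized the physical significance of this mechanism, Gray \cite{gray} extended it to continuous time, and G\'acs \cite{gacs01} obtained reliable memory in one dimension. Cellular automata have also been emulated by deterministic reaction-diffusion equations \cite{scalise} and by reactions between molecules fixed on a surface \cite{clamons}.

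Toom's theorem is the main outside result that we use. It does not apply directly, because a compartment has no fixed memory, no clock, and no sense of direction, and it may hold arbitrarily many molecules. To give it a memory we use two devices of Cappelletti, Ortiz-Mu\~noz, Anderson, and Winfree \cite{caow} for well-mixed networks: one species for each state to be represented, and fast reactions that settle the system between slow events. The compartments then interact like the agents of an immediate observation protocol \cite{angluin}. They recover the local geometry by exchanging views, as is done in anonymous networks \cite{yamashita}.

\section{Preliminaries}

\subsection{Notation}

Let $d\ge2$. We write $x(i)$ for the $i$th entry of a vector $x$, $|x|=\sum_i|x(i)|$ for its $\ell^1$ norm, and $e_1,\dots,e_d$ for the standard basis of $\Int^d$. Two sites $x,x'\in\Int^d$ are \textit{neighbors} if $|x-x'|=1$. The ball $\Lambda_R=\{u\in\Int^d:|u|\le R\}$ is regarded as a graph rooted at $0$. We denote by $G$ the group of signed permutations of the coordinates. An \textit{open half-space} is a set of the form $\{u:\langle v,u\rangle>0\}$. Inequalities between vectors are understood entrywise, and $[L]=\{1,\dots,L\}$.

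\subsection{Model}

Let $\Spc$ be a finite set of species. Complexes and count vectors are elements of $\Int_{\ge0}^{\Spc}$, written as sums of species. A reaction $y\to y'$ with rate constant $\kappa_{y\to y'}$ changes the count vector $z$ to $z-y+y'$ at rate
\[
\lambda_{y\to y'}(z)=\kappa_{y\to y'}\frac{z!}{(z-y)!}\quad\text{if }z\ge y,
\]
and at rate $0$ otherwise. Here $z!$ is the product of the factorials of the entries of $z$. In the associated \textit{reaction-diffusion process} $\eta(t)=(\eta_x(t))_{x\in\Int^d}$, each site $x$ holds a count vector $\eta_x$ that undergoes these reactions, and each molecule jumps to each neighboring site at rate $1$.

\begin{defn}
The \emph{flow network} $\Flow(\Spc,\alpha,\kappa)$ has the reactions
\begin{align*}
0\xrightleftharpoons[1]{\alpha_X}X&\quad\text{for }X\in\Spc,\\
y\xrightarrow{\kappa_{y\to y'}}y'&\quad\text{for all distinct complexes with }|y|=|y'|\in\{1,2\}.
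\end{align*}
All of the constants $\alpha_X$ and $\kappa_{y\to y'}$ are strictly positive. The reactions in the second line are called \emph{conversions}.
\end{defn}

Put $N=\sum_X\alpha_X$. Conversions preserve the number of molecules. If species are ignored, the molecules are therefore independent random walkers, born at rate $N$ per site and dying at rate $1$. Let $\Law$ be the set of distributions of $\eta$ under which the totals $|\eta_x|$ are independent Poisson variables with mean $N$. In Appendix~\ref{sec:process} we construct the process for initial distributions in $\Law$, and we check that its semigroup $P_t$ maps $\Law$ to itself. By a \textit{stationary distribution} we mean a $\mu\in\Law$ with $\mu P_t=\mu$ for all $t\geq0$.

\subsection{Key concepts}

We take $\Sigma=\{0,1\}^b$ as the set of \textit{colors}. Any finite palette can be encoded in this way. A \textit{pattern} is a map $\rho:\Int^d\to\Sigma$, and it is $p$\textit{-periodic} if it is invariant under the translations in $p\Int^d$. Given disjoint sets of species $(\Spc_\sigma)_{\sigma\in\Sigma}$, we say that site $x$ \textit{shows} the color $\sigma$ if it is nonempty and all of its molecules have species in $\Spc_\sigma$.

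\begin{defn}
A set of patterns is \emph{sustainable} if for every $\varepsilon>0$ there are a finite set $\Spc$, disjoint subsets $(\Spc_\sigma)_{\sigma\in\Sigma}$, and a nonempty open set $O$ of rate constants with the following property. For every $(\alpha,\kappa)\in O$ and every pattern $\rho$ in the set, $\Flow(\Spc,\alpha,\kappa)$ has a stationary distribution $\mu_\rho$ such that
\begin{equation}\label{eq:display}
\mu_\rho\big(x\text{ shows }\rho(x)\big)\ge1-\varepsilon\quad\text{for all }x\in\Int^d.
\end{equation}
\end{defn}

\begin{rmk}\label{rmk:broken}
Let $\varepsilon<1/2$. A site cannot show two colors at once, so a translation that preserves $\mu_\rho$ must preserve $\rho$. For the same reason, $\mu_\rho$ and $\mu_{\rho'}$ are at total variation distance at least $1-2\varepsilon$ when $\rho\ne\rho'$. \hfill$\triangle$
\end{rmk}

Patterns will be maintained by local rules. Since diffusion has no preferred direction, the rules cannot have one either.

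\begin{defn}
A \emph{rule} of radius $R\ge2$ is a map $F:\Sigma^{\Lambda_R}\to\Sigma$ such that $F(\xi\circ g)=F(\xi)$ for all $g\in G$. The rule \emph{protects} the pattern $\rho$ if there are sets $U_+,U_-\subseteq\Lambda_R$, each contained in an open half-space, such that for all $x\in\Int^d$ and $\xi\in\Sigma^{\Lambda_R}$:
\begin{itemize}
\item[(P$_+$)] if $\xi(u)\ge\rho(x+u)$ for all $u\in U_+$, or for all $u\in-U_+$, then $F(\xi)\ge\rho(x)$;
\item[(P$_-$)] if $\xi(u)\le\rho(x+u)$ for all $u\in U_-$, or for all $u\in-U_-$, then $F(\xi)\le\rho(x)$.
\end{itemize}
\end{defn}

Informally, a region of missing ones is squeezed from two opposite sides, and a region of spurious ones is squeezed from two other opposite sides.

\section{Main Results}

\subsection{Finite Automata from Bimolecular Reactions}

An \textit{automaton} is a triple $(Q,L,\delta)$, where $Q$ is a finite set of states and $\delta:Q\times(Q\sqcup[L])\to Q$ satisfies $\delta(q,q)=q$. An input $q'\in Q$ is called a \textit{message}, and an input $\ell\in[L]$ is called a \textit{tick} with \textit{label} $\ell$. We will store the state of a site in all of its molecules at once. A molecule that leaves then does no harm, and it serves as a message to the site where it lands. Ticks will be supplied by the inflow.

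\begin{cons}[Register network]\label{cons:reg}
Let $(Q,L,\delta)$ be an automaton, fix $q_0\in Q$, and let $K>0$. The network $\Reg(Q,L,\delta,K)$ is given as follows.
\begin{itemize}
\item The species are $A_q$ and $D_q$ for $q\in Q$, $I_\ell$ for $\ell\in[L]$, and $C_{qq'}=C_{q'q}$ for distinct $q,q'\in Q$.
\item The \emph{fast} reactions have rate constant $K^2$. They are
\begin{align*}
A_q+I_\ell&\to2D_{\delta(q,\ell)}, & A_q+A_{q'}&\to2C_{qq'}\quad(q\ne q'),\\
A_q+C_{qq'}&\to2D_{\delta(q,q')}, & D_q+X&\to2D_q\quad(X\notin\{A_q,D_q\}).
\end{align*}
\item The \emph{slow} reactions have rate constant $K$. They are
\[
D_q\to A_q,\qquad I_\ell\to D_{q_0},\qquad C_{qq'}\to D_{q_0}.
\]
\end{itemize}
A count vector $jA_q$ with $j\ge1$ is said to be \emph{at rest} in state $q$. It enables no reaction. \hfill$\triangle$
\end{cons}

\begin{lem}\label{lem:reg}
Fix $\tau>0$ and a count vector $z\ne0$, and run $\Reg(Q,L,\delta,K)$ in a single closed compartment from $z$. With probability tending to $1$ as $K\to\infty$, the compartment is at rest at time $\tau$. Moreover, if $j\ge2$ and $z=jA_q+A_{q'}$ or $z=jA_q+I_\ell$, then with probability tending to $1$ it is at rest in state $\delta(q,q')$ or $\delta(q,\ell)$, respectively.
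\end{lem}

\begin{proof}
The chain has finitely many reachable states. Call a count vector \emph{stalled} if it enables no fast reaction. A stalled vector can always be reached by fast reactions. Indeed, if some $D_q$ is present, it can convert every molecule other than $A_q$. If no $D$ is present, every fast reaction creates a $D$ or lowers the number of $A$'s. The fast reactions alone therefore stall in expected time $O(K^{-2})$, and a slow reaction interrupts them with probability $O(K^{-1})$.

A stalled vector that is not at rest is of one of two kinds. Either it contains some $D_q$ and consists only of $D_q$ and $A_q$, or it contains no $D$ and contains an $I$ or a $C$. From the first kind, at most $|z|$ slow reactions lead to rest in state $q$, and no fast reaction is enabled along the way. From the second kind, one slow reaction creates a $D$. Fast reactions never remove the last $D$, so they then lead to the first kind. Each slow reaction is awaited for expected time at most $1/K$. This proves the first claim.

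For the second claim we may assume that no slow reaction occurs before the first stall. From $jA_q+A_{q'}$ with $q'\ne q$, the first reaction gives $(j-1)A_q+2C_{qq'}$. Since $j\ge2$, the next reaction creates $D_{\delta(q,q')}$, and no other $D$ can be created afterwards. The first stalled vector is thus of the first kind, with the required state. The case of $I_\ell$ is the same with one step fewer. If $q'=q$, then $z$ is already at rest in state $q=\delta(q,q)$.
\end{proof}

A site does not know which neighbor sent a message. The next automaton overcomes this by giving each site a name, made of the labels of some of its recent ticks.

\begin{cons}[Reader automaton]\label{cons:reader}
Let $F$ be a rule of radius $R$, and let $n\ge2$ and $L\ge1$ be integers. Put
\[
H=8R+2,\qquad T_1=2R+H+2,\qquad W=4(T_1+1).
\]
A \emph{record} consists of a \emph{name} in $[L]^H$ and a color in $\Sigma$. A \emph{path} is a sequence of between $1$ and $R+1$ records, and a \emph{table} is a set of paths. The automaton $\Reader(F,n,L)$ is given as follows.
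\begin{itemize}
\item A state consists of a counter in $\Int/n\Int$, an age in $\{0,\dots,W\}$, a record, a \emph{published} table, and a \emph{collected} table. The color of the state is the color of its record.
\item From the published table, form a graph. Its vertices are the classes of the records in the table, under the equivalence relation generated by having a label in common. Two classes are joined if they contain consecutive records of some path. The root is the class of the automaton's own record. The table is \emph{readable} if this rooted graph is isomorphic to $\Lambda_R$. In that case, choose an isomorphism and one record from each class by a fixed convention. This gives a coloring $\xi\in\Sigma^{\Lambda_R}$.
\item On a message $q'$ different from its own state, the automaton adds the paths of the published table of $q'$ to its collected table.
\item On a tick with label $\ell$, it adds $1$ to its counter. If the counter is now $0$, it \emph{fires}, which means that it does the following in order.
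\begin{enumerate}
\item If its age is less than $W$, it adds $1$ to its age. Otherwise, if its published table is readable, it changes its color to $F(\xi)$.
\item It puts $\ell$ at the front of its name and drops the last label. Let $r$ be its new record.
\item It replaces its published table by the path $(r)$, together with all paths obtained by putting $r$ in front of a collected path with at most $R$ records. It empties its collected table. \hfill$\triangle$
\end{enumerate}
\end{itemize}
\end{cons}

\begin{rmk}
Only the color is meant to be remembered. Names and tables are rebuilt continually, so any damage to them is flushed out in bounded time. The age postpones the first change of color until the tables have been filled. \hfill$\triangle$
\end{rmk}

\subsection{Periodic Patterns}

We now need a rule. Toom's best known example votes among a site and its north and east neighbors, and so it is not symmetric. The following rule is.

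\begin{cons}[Knight rule]\label{cons:knight}
Let $p\ge1$. The rule $\Knight(p)$ has radius $3p$ and acts on each of the $b$ bits separately. A bit of $F(\xi)$ equals $1$ if and only if there is a $g\in G$ such that this bit equals $1$ in both
\[
\xi\big(p\,g(e_1+2e_2)\big)\quad\text{and}\quad\xi\big(p\,g(e_1-2e_2)\big).
\]
\hfill$\triangle$
\end{cons}

\begin{lem}\label{lem:knight}
$\Knight(p)$ protects every $p$-periodic pattern.
\end{lem}

\begin{proof}
The rule only reads points $u\in p\Int^d$, and at these points $\rho(x+u)=\rho(x)$. Let $U_+=\{p(e_1+2e_2),p(e_1-2e_2)\}$, which lies in the half-space $u(1)>0$. The sets $U_+$ and $-U_+$ are the pairs that correspond to $g=\pm\mathrm{id}$. This gives (P$_+$).

Let $U_-$ consist of the points of the orbit $p\,G(e_1+2e_2)$ whose coordinates have positive sum. Every pair read by the rule has the form $\{p(se_k+2e_l),p(se_k-2e_l)\}$ with $k\ne l$ and $s=\pm1$. Its first point lies in $U_-$ and its second lies in $-U_-$. A bit that vanishes on $U_-$ or on $-U_-$ therefore vanishes in $F(\xi)$. This gives (P$_-$).
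\end{proof}

\begin{thm}\label{thm:periodic}
Let $d\ge2$ and $p\ge1$. The set of all $p$-periodic patterns is sustainable, and the distributions $\mu_\rho$ can be chosen invariant under the translations in $p\Int^d$. In particular, for an open set of rate constants, there are flow networks with stationary distributions that are not translation invariant.
\end{thm}

The theorem follows from Lemma~\ref{lem:knight}, Remark~\ref{rmk:broken}, and Theorem~\ref{thm:general} below. It implies that there is no restriction on the local statistics of a stationary state.

\begin{cor}
Let $d\geq2$, let $\Delta\subset\Int^d$ be finite and nonempty, let $\nu$ be a distribution on $\Sigma^\Delta$, and let $\varepsilon>0$. There is a flow network with a stationary distribution under which the colors shown on $\Delta$ have a law within $\varepsilon$ of $\nu$ in total variation.
\end{cor}

\begin{proof}
Take $p$ larger than the diameter of $\Delta$, and extend each coloring of $\Delta$ to a $p$-periodic pattern $\rho$. Apply Theorem~\ref{thm:periodic} with accuracy $\varepsilon/|\Delta|$, and mix the distributions $\mu_\rho$ with the weights given by $\nu$.
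\end{proof}

The next result, proved in Appendix~\ref{sec:unique}, shows that the symmetry is restored if all conversion rate constants are multiplied by a small enough factor.

\begin{prop}\label{prop:unique}
Let $\|\kappa\|$ be the sum of the rate constants of the bimolecular conversions. If $2N\|\kappa\|<1$, then $\Flow(\Spc,\alpha,\kappa)$ has exactly one stationary distribution in $\Law$, and this distribution is translation invariant.
\end{prop}

\section{More general constructions}

Constructions~\ref{cons:reg} and \ref{cons:reader} make no use of periodicity, and they work for any rule.

\begin{thm}\label{thm:general}
Let $d\geq2$ and let $F$ be a rule. The set of patterns protected by $F$ is sustainable. Each $\mu_\rho$ can be chosen invariant under all translations that preserve $\rho$.
\end{thm}

The proof occupies Appendices~\ref{sec:process} to \ref{sec:proof}. We apply the theorem here to patterns that have no period. Following G\'acs and Reif \cite{gacsreif}, we store one bit in each member of a stack of parallel hyperplanes. Our sites cannot tell which hyperplanes these are, so we also store a periodic pattern that serves as a compass.

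\begin{cons}[Layer rule]\label{cons:layer}
Let $d\ge3$. The rule $\Layer$ has radius $37$ and is given as follows.
\begin{itemize}
\item A color consists of bits $c_j$ for $j\in(\Int/3\Int)^d$ and bits $h_1,\dots,h_d$.
\item The bits $c_j$ are updated as in $\Knight(12)$.
\item Say that $\xi$ \emph{suggests} $g\in G$ at $u\in\Lambda_{36}$ if, for some $j$, we have $c_j=1$ in $\xi(u)$ and $c_{j+e_m}=1$ in $\xi(u+ge_m)$ for all $m\in[d]$.
\item The bit $h_i$ of $F(\xi)$ equals $1$ if and only if there are $g\in G$, $s=\pm1$, and distinct $k,l\in[d]\setminus\{i\}$ with the following property. At both points $u=12\,g(se_k\pm2e_l)$, we have $h_i=1$ in $\xi(u)$, and $\xi$ suggests $g$ at $u$. \hfill$\triangle$
\end{itemize}
\end{cons}

This is a rule, because $\xi\circ g'$ suggests $g$ at $u$ exactly when $\xi$ suggests $g'g$ at $g'u$.

\begin{thm}\label{thm:aperiodic}
Let $d\ge3$. The set of all patterns of the form
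\[
x\mapsto\big(a_1(x(1)),\dots,a_d(x(d))\big),\qquad a_1,\dots,a_d\in\{0,1\}^{\Int},
\]
is sustainable. In particular, a single flow network has uncountably many stationary distributions at mutual total variation distance at least $1-2\varepsilon$, including some that are not invariant under any nonzero translation.
\end{thm}

\begin{proof}
Define $\rho(x)$ by setting $h_i=a_i(x(i))$, and $c_j=1$ exactly when $j\equiv x\pmod3$. We show that $\Layer$ protects $\rho$. Put
\begin{align*}
U_+&=\big\{12(e_k\pm2e_l):1\le k<l\le3\big\}+\Lambda_1,\\
U_-&=\big\{u\in12\,G(e_1+2e_2):u(1)+\dots+u(d)>0\big\}+\Lambda_1.
\end{align*}
The function $9u(1)+3u(2)+u(3)$ is at least $12-9$ on $U_+$, and the sum of the coordinates is at least $12-1$ on $U_-$. So each set lies in an open half-space. The bits $c_j$ satisfy (P$_+$) and (P$_-$) by the proof of Lemma~\ref{lem:knight}.

Suppose that $\xi\ge\rho(x+\cdot)$ on $sU_+$, where $s=\pm1$, and that $a_i(x(i))=1$. Choose $k<l\le3$, both different from $i$. At the two points $u=12(se_k\pm2e_l)$ we have $u(i)=0$, so $h_i=1$ in $\xi(u)$. Moreover, $\xi$ suggests the identity there. Hence $h_i=1$ in $F(\xi)$, which gives (P$_+$).

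Suppose that $\xi\le\rho(x+\cdot)$ on $U_-$ or on $-U_-$, and that $h_i=1$ in $F(\xi)$ because of some $g,s,k,l$. For one of the two points $u=12\,g(se_k\pm2e_l)$, the inequality holds on all of $u+\Lambda_1$. Since $\xi$ suggests $g$ at $u$, we get $ge_m\equiv e_m\pmod3$ for all $m$, and so $g$ is the identity. Then $u(i)=0$, and $a_i(x(i))=a_i((x+u)(i))=1$. This gives (P$_-$).

Now apply Theorem~\ref{thm:general}, and merge the sets $\Spc_\sigma$ whose colors differ only in the bits $c_j$. The last sentence of the theorem follows from Remark~\ref{rmk:broken}, on choosing sequences $a_i$ that are not periodic.
\end{proof}

\newpage
\begin{center}
{\bfseries\Large Appendix}
\end{center}
\appendix

\section{Proofs and estimates}

We prove Theorem~\ref{thm:general} and Proposition~\ref{prop:unique}. After constructing the process, we divide space-time into good and bad cells. We show that the rule is obeyed wherever the cells are good, whatever happened earlier, and that bad cells are sparse. The facts on sparse events that we need are collected in Appendix~\ref{sec:sparse}.

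\subsection{Construction of the process}\label{sec:process}

Let \emph{walkers} be born at each site at rate $N$, at all real times. Each walker independently dies at rate $1$ and jumps to each neighbor at rate $1$. It is born with species $X$ with probability $\alpha_X/N$. The walkers form a Poisson process on the space of trajectories, and their counts at any fixed time are independent Poisson variables with mean $N$. A \emph{sojourn} is a maximal interval that a walker spends at one site. A \emph{transport event} at $x$ is a birth at $x$, a death at $x$, or a jump into or out of $x$.

Given $\mu\in\Law$, sample $\eta(0)$ from $\mu$ conditioned on the walker counts at time $0$. At each site, distribute the sampled species among the walkers in random order. For every site $x$, count vector $z$, and conversion $y\to y'$, take an independent Poisson \emph{clock} with rate $\lambda_{y\to y'}(z)$. If this clock rings while $\eta_x=z$, apply the conversion to uniformly chosen walkers at $x$ of the appropriate species.

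\begin{alem}\label{lem:process}
Almost surely, these instructions determine $\eta(t)$ for all $t\ge0$. For every $\mu\in\Law$, the averages $t^{-1}\int_0^t\mu P_s\,ds$ have a weak limit point as $t\to\infty$, and every such limit point is a stationary distribution.
\end{alem}

\begin{proof}
A \emph{backward chain} of length $m$ from $x_0$ is a sequence of jumps from $x_i$ to $x_{i-1}$, for $i\in[m]$, at decreasing times $t_i$. Fix the sites and the times. The intensity with which one walker makes a prescribed nonempty subset of these jumps is at most $N$. Indeed, the earliest jump has intensity $N$, and each later one has conditional intensity at most $1$. By the multivariate Mecke equation \cite[Theorem 4.4]{last}, the joint intensity of all $m$ jumps is at most the sum of $N^{\#\text{blocks}}$ over the partitions of $[m]$. This sum equals $E[\Pi^m]$, where $\Pi$ is Poisson with mean $N$. The expected number of backward chains of length $m$ from $x_0$ within a time interval of length $h$ is therefore at most
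\[
(2d)^m\frac{h^m}{m!}E[\Pi^m]\le(2dh)^mE[e^\Pi].
\]
For $h=1/(4d)$ this tends to $0$. Splitting $[0,t]$ into intervals of this length, we see that almost surely there is no infinite backward chain in $[0,t]$. Each site has finitely many transport events in $[0,t]$, so by K\"onig's lemma the backward chains from a given site reach only finitely many sites. The value $\eta_x(t)$ is determined by finitely many events at those sites. The resulting process is Markov with the required rates, and its totals are the walker counts. Thus $P_t$ maps $\Law$ to itself.

Let $f$ be a bounded function of finitely many sites, and let $\Delta$ be the random finite set reached by backward chains in $[0,t]$ from those sites, including the sites themselves. Let $f_r(\eta)$ be the expected value of $f(\eta(t))$ when the process starts from $\eta$ with all molecules outside $\Lambda_r$ removed. Then $f_r$ depends on finitely many sites. The removal has no effect on $f(\eta(t))$ unless a removed walker visits $\Delta$ during $[0,t]$. Only finitely many walkers visit $\Delta$ in this time, so the probability of that event tends to $0$ as $r\to\infty$. This probability does not depend on $\mu$. Hence $\mu\mapsto\int f\,d(\mu P_t)$ is a uniform limit of continuous functions on $\Law$, and $\mu\mapsto\mu P_t$ is continuous. Since $\Law$ is convex and weakly compact, the Krylov--Bogolyubov argument gives the last claim.
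\end{proof}

\subsection{Good cells}\label{sec:good}

Fix a rule $F$ of radius $R$. The constants $H,T_1,W$ of Construction~\ref{cons:reader} depend only on $R$, and so does
\[
T=W+T_1+3.
\]
The parameters $n,L,M,\tau,K,\gamma$, with $\tau<1$, will be chosen in this order in Lemma~\ref{lem:badsparse}.

Let $\Spc$ be the set of species of the register network for the automaton $\Reader(F,n,L)$. Let $\kappa^*$ be the rate constants of that network, extended by $0$ to all other conversions. Let $\Spc_\sigma$ consist of the species $A_q$ for which $q$ has color $\sigma$. With $\gamma\le1/|\Spc|$, let $O$ be the open set defined by
\[
0<\kappa_{y\to y'}-\kappa^*_{y\to y'}<\gamma,\qquad 0<\alpha_{I_\ell}-\frac{2n}{L}<\gamma,\qquad0<\alpha_X<\gamma\ \text{ for all other }X.
\]
On $O$ we have $2n\le N\le2n+1$. We split each clock into a \emph{designed} clock, with rate constant $\kappa^*$, and an independent \emph{stray} clock, with rate constant $\kappa-\kappa^*$.

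A \emph{cell} is a pair $(x,k)\in\Int^d\times\Int_{\ge0}$. Put $J_k=[k-1,k+2]$. The cell is \emph{crowded} if more than $M$ sojourns at $x$ meet $J_k$. It is \emph{good} if the following conditions hold, and \emph{bad} otherwise.
\begin{itemize}
\item[(G1)] The cell is not crowded, and $x$ holds at least two walkers throughout $J_k$.
\item[(G2)] The transport events at $x$ in $J_k$ are more than $\tau$ apart.
\item[(G3)] Every subinterval of $J_k$ of length $1/4$ contains a jump into $x$ from each neighbor, and fewer than $n$ births at $x$. Every subinterval of length $1$ contains at least $n$ births at $x$.
\item[(G4)] Every walker born at $x$ during $J_k$ is born with some species $I_\ell$. No other walker born within distance $2R$ and time $T_1$ of this birth is born with the same species.
\item[(G5)] No stray clock of $x$ with $|z|\le M$ rings during $J_k$. For every time $s\in J_k$ of a transport event at $x$ and every $z$ with $2\le|z|\le M$, the designed clocks of $x$, applied to $z$ during $(s,s+\tau)$, produce the outcome described in Lemma~\ref{lem:reg}.
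\end{itemize}
These conditions involve only the walkers' trajectories, their species at birth, and the clocks. They do not involve the state of the process. We say that a site $y$ is \emph{good during} an interval if $(y,k)$ is good whenever $[k,k+1]$ meets that interval.

Given a pattern $\rho$, we start the process with every molecule at $x$ of species $A_q$. Here $q$ has counter $0$, age $0$, name $(1,\dots,1)$, color $\rho(x)$, and empty tables. For $t\ge0$, consider site $x$ just before its first transport event after time $t$. If it is at rest, let $q_x(t)$ be its state, and otherwise let $q_x(t)=q_0$. Let $\sigma_x(t)$ be the color of $q_x(t)$.

\begin{alem}\label{lem:follow}
If $(x,k)$ is good, then $x$ is at rest just before each of its transport events in $[k,k+1]$. If the cells $(y,k)$ of all neighbors $y$ of $x$ are also good, then during $[k,k+1]$ the state $q_x$ evolves as the automaton. Each birth of $I_\ell$ at $x$ is a tick with label $\ell$, each jump from $y$ to $x$ at a time $s$ is the message $q_y(s-)$, and $q_x$ changes at no other time.
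\end{alem}

\begin{proof}
Consider a transport event at $x$ at time $s\in[k,k+1]$. By (G3), the preceding and the following transport events at $x$ lie in $J_k$. If the preceding one is at a positive time, then (G1), (G2), and (G5) bring $x$ to rest before time $s$, whatever its molecules were. Otherwise $x$ is still in its initial state. This proves the first claim.

Just before time $s$, the site thus holds $jA_q$, with $q=q_x(s-)$ and $j\ge2$. A departure leaves it at rest in the same state. A newborn molecule is some $I_\ell$, by (G4). A molecule that comes from $y$ is $A_{q_y(s-)}$, by the first claim applied to $y$. In the last two cases, (G2) and (G5) bring $x$ to rest in the state prescribed by $\delta$ before the following transport event.
\end{proof}

\subsection{Analysis of Construction~\ref{cons:reader}}

\begin{alem}\label{lem:rigid}
For $R\ge2$, every automorphism of the rooted graph $\Lambda_R$ is the restriction of an element of $G$.
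\end{alem}

\begin{proof}
Two distinct neighbors of $0$ are opposite exactly when $0$ is their only common neighbor. After composing with an element of $G$, we may therefore assume that the automorphism fixes $\Lambda_1$ pointwise. A point $u$ with $|u|=j\ge2$ is determined by its neighbors of norm $j-1$. If there is only one, it is $\pm(j-1)e_i$, and $u=\pm je_i$. If there are several, each coordinate of $u$ is the one of largest absolute value among theirs. By induction on $j$, every point is fixed.
\end{proof}

\begin{alem}\label{lem:table}
Let $s\ge T_1$, and suppose that all sites within distance $R+1$ of $x$ are good during $[s-T_1,s]$. Then the published table of $q_x(s)$ is readable. The color computed from it equals $F(\xi)$ for a coloring of the form $\xi(u)=\sigma_{x+u}(s_u)$, with times $s_u\in[s-2R,s]$.
\end{alem}

\begin{proof}
By Lemma~\ref{lem:follow}, all sites within distance $R$ of $x$ follow the automaton during $[s-T_1,s]$. By (G3), each of them fires in every subinterval of length $1$, and its firings are more than $1/4$ apart.

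Consider the records held by these sites during $[s-2R,s]$. The name in each such record consists of the labels of the site's last $H$ firings, and these all took place after time $s-T_1$. By (G4), records of different sites have no label in common. Two records of the same site are separated by at most $8R+1<H$ firings, so they do have a label in common. Thus two of these records are equivalent exactly when they belong to the same site. In addition, neighbors among these sites are in different states throughout $[s-2R,s]$, so no message between them is ignored.

A \emph{trace} of a nearest-neighbor walk $y_0,\dots,y_j$ is a path whose records were held by $y_0,\dots,y_j$, in this order. We claim the following for $0\le j\le R$, for $|y-x|\le R-j$, and for $s'\in[s-2(R-j),s]$. Every path with $j+1$ records in the published table of $q_y(s')$ is a trace of a walk from $y$, made of records held during $[s'-2j,s']$. Conversely, every walk of $j$ steps from $y$ has a trace in that table.

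The last two firings of $y$ up to time $s'$ occur at times $s_0<s_1$ in $[s'-2,s']$, with $s_1-s_0>1/4$. For $j=0$ the claim holds because the only one-record path published at time $s_1$ is the current record of $y$. Let $j\ge1$. The collected table was emptied at time $s_0$. So the paths in question consist of the current record of $y$, followed by a path with $j$ records that was received from a neighbor during $(s_0,s_1)$. By (G3), every neighbor sends a message in this interval. The claim now follows by induction on $j$.

Take $y=x$ and $s'=s$. Every edge of $x+\Lambda_R$ lies on a walk of at most $R$ steps from $x$, because no edge joins two sites at the same distance from $x$. The graph formed from the table is therefore $x+\Lambda_R$, rooted at $x$. By Lemma~\ref{lem:rigid}, the isomorphism chosen by the automaton differs from the translation by $-x$ only by an element of $G$. Such an element does not affect $F$.
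\end{proof}

\begin{alem}\label{lem:rule}
Let $t\ge0$, and suppose that all sites within distance $R+1$ of $x$ are good during $[\max\{0,t-T\},t]$. Then either $\sigma_x(t)=\rho(x)$, or $\sigma_x(t)=F(\xi)$ for a coloring of the form
\[
\xi(u)=\sigma_{x+u}(t_u),\qquad \max\{0,t-T\}\le t_u\le t-\tfrac14.
\]
\end{alem}

\begin{proof}
Suppose first that $t\ge T$. The last firing of $x$ up to time $t$ occurs at a time $s_1\ge t-1$. At least $W$ firings occur in $[t-T,s_1)$, so the age equals $W$ just before time $s_1$. The preceding firing occurs at a time $s\in[s_1-1,s_1-1/4]$, and $s-T_1\ge t-T$. The published table and the record do not change between these two firings. The conclusion follows from Lemma~\ref{lem:table} at time $s$.

Now suppose that $t<T$. If $x$ has fired at most $W$ times, its color is still $\rho(x)$. Otherwise its age equals $W$ just before its last firing, which occurs at a time $s_1>W/4=T_1+1$. The preceding firing then occurs at a time $s\in[T_1,s_1-1/4]$, and Lemma~\ref{lem:table} applies again.
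\end{proof}

\subsection{Sparseness of the bad cells}

\begin{alem}\label{lem:badsparse}
For every $\beta>0$, the parameters can be chosen so that, for all $(\alpha,\kappa)\in O$, the events $\{(x,k)\text{ is bad}\}$ are $\beta$-sparse and $(4d+2)N\tau\le\beta$.
\end{alem}

\begin{proof}
We cover the bad events by a number of families that depends only on $d$. By Lemma~\ref{lem:sparse}(i), it suffices to make each family $\beta'$-sparse for an arbitrary given $\beta'>0$.

\emph{Step 1: choice of $n$ and $L$.} We treat (G3), (G4), and the lower bound in (G1). The number of walkers that are born at $x$ during $[k-2,k-1]$ and stay there until time $k+2$ is Poisson, with mean at least $Ne^{-4(2d+1)}$. The lower bound in (G1) holds if this number is at least two.

Divide $J_k$ into $24$ pieces of length $1/8$. For each piece and each neighbor $y$, count the walkers that are born at $y$ during the piece and make their first jump, to $x$, during the same piece. This count is Poisson with mean $cN$, where $c>0$ depends only on $d$. Count also the births at $x$ during the piece, which are Poisson with mean $N/8$. Suppose that all counts of the first type are positive, and that all counts of the second type lie strictly between $n/6$ and $n/3$. An interval of length $1/4$ contains a piece and is covered by three pieces, and an interval of length $1$ contains six pieces. So (G3) holds.

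Since $2n\le N\le2n+1$, the probability that one of these sufficient conditions fails tends to $0$ as $n\to\infty$. Each species $I_\ell$ has probability at most $2/L$ at birth. Hence (G4) fails with probability at most $Cn^2/L+3\gamma|\Spc|$, where $C$ depends only on $d$ and $R$. All of these events are determined by the walkers born within a distance and a time of the cell that depend only on $R$. By Lemma~\ref{lem:sparse}(ii), they are $\beta'$-sparse if we take $n$ large, then $L$ large, and $\gamma$ small at the end. The set $\Spc$ is now fixed.

\emph{Step 2: choice of $M$.} For a walker $w$ and $c=(x,k)\in\Int^{d+1}$, let $Y_c(w)$ be the number of sojourns of $w$ at $x$ that meet $J_k$. Put $Y(w)=\sum_cY_c(w)$. A sojourn of length $s$ meets at most $s+4$ of the intervals $J_k$. So $Y(w)$ is at most the lifetime of $w$ plus four times its number of sojourns. The lifetime is exponential and the number of sojourns is geometric. There is therefore a $\theta>0$, depending only on $d$, with $C_0=E[Ye^{\theta Y}]<\infty$. Here the expectation is for a walker born at the origin at a uniform time in $[0,1]$.

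Let $\omega$ be the intensity measure of the walkers. Its invariance under the translations of $\Int^{d+1}$ gives $\int Y_ce^{\theta Y}d\omega=NC_0$ for every $c$. For a finite set $\Gamma$ of cells, put $Y_\Gamma=\sum_{c\in\Gamma}Y_c$. The exponential formula for Poisson processes and the inequality $e^s-1\le se^s$ give
\[
\log E\exp\Big(\theta\sum_wY_\Gamma(w)\Big)=\int\big(e^{\theta Y_\Gamma}-1\big)\,d\omega\le\theta\sum_{c\in\Gamma}\int Y_ce^{\theta Y}d\omega=\theta NC_0|\Gamma|.
\]
By Markov's inequality, all cells of $\Gamma$ are crowded with probability at most $e^{-\theta(M-NC_0)|\Gamma|}$. So for large $M$ the events $\{(x,k)\text{ is crowded}\}$ are $\beta'$-sparse. The same holds for their $2d$ translates by neighbors of the origin.

\emph{Step 3: choice of $\tau$.} We treat the event that (G2) fails although neither $(x,k)$ nor any neighboring cell $(y,k)$ is crowded. Rank the walkers present at each site by their times of birth. A walker can leave a site in $2d+1$ ways. For each site, each rank $j\ge1$, and each way of leaving, record the times at which the walker of rank $j$ leaves in that way. Add independent Poisson points of rate $1$ during the periods in which the site holds fewer than $j$ walkers. These point processes and the birth processes have deterministic compensators and no common points. By Watanabe's characterization \cite[Chapter II]{bremaud}, they are independent Poisson processes.

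In the absence of crowding, every transport event at $x$ in $J_k$ is a birth at $x$, or a point of one of these processes with rank at most $M$ at $x$ or at a neighbor of $x$. Their superposition has rate $\Theta=N+(2d+1)^2M$. It has two points of $J_k$ within $\tau$ of each other with probability at most $3\Theta^2\tau$. These last events have a range of dependence that involves none of the parameters. By Lemma~\ref{lem:sparse}(ii), they are $\beta'$-sparse for small $\tau$. We also take $\tau$ so small that $(4d+2)(2n+1)\tau\le\beta$.

\emph{Step 4: choice of $K$ and $\gamma$.} We treat the event that (G5) fails although $(x,k)$ is not crowded. Condition on the walkers. There are at most $2M$ transport events at $x$ in $J_k$, and there are finitely many $z$ with $|z|\le M$. By Lemma~\ref{lem:reg} and a union bound, the conditional probability that the designed clocks fail tends to $0$ as $K\to\infty$, uniformly in the walkers. The stray clocks with $|z|\le M$ have total rate at most $\gamma$ times a constant that depends only on $M$ and $\Spc$. Given the walkers, the event depends only on the clocks of $x$ during $[k-1,k+3]$. We apply Lemma~\ref{lem:sparse}(ii) conditionally and then take expectations. The family is $\beta'$-sparse for large $K$ and small $\gamma$.

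Every bad cell is covered by one of the four steps.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:general}}\label{sec:proof}

Let $\varepsilon>0$, and let $\rho$ be protected by $F$ with sets $U_+$ and $U_-$. Let $V$ be the set of all sums of at least one and at most $4T$ elements of $U_+$. It lies in an open half-space, so $V$ and $-V$ have disjoint convex hulls. Put $Z(x,0)=1$. For $k\ge1$, put $Z(x,k)=1$ if
\[
\sigma_x(t)\ge\rho(x)\quad\text{for all }t\in[(k-1)T,kT),
\]
and $Z(x,k)=0$ otherwise. Let $E_{x,k}$ be the event that some cell $(y,k')$ with
\[
|y-x|\le(4T+1)R+1,\qquad(k-2)T-1\le k'\le kT
\]
is bad.

Suppose that $Z(x,k)=0$ and that $E_{x,k}$ does not occur. Put $x_0=x$, and choose $t_0\in[(k-1)T,kT)$ with $\sigma_{x_0}(t_0)\not\ge\rho(x_0)$. By Lemma~\ref{lem:rule} and (P$_+$), there are $x_1\in x_0+U_+$ and $t_1\ge0$ such that
\[
t_0-T\le t_1\le t_0-\tfrac14\quad\text{and}\quad\sigma_{x_1}(t_1)\not\ge\rho(x_1).
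\]
Repeat this step until $t_j<(k-1)T$, which takes at most $4T$ steps. Then $x_j\in x+V$ and $t_j\ge\max\{0,(k-2)T\}$. Hence $k\ge2$ and $Z(x_j,k-1)=0$. The same argument with $-U_+$ gives a zero of $Z(\cdot,k-1)$ in $x-V$. Thus, outside $E_{x,k}$, we have $Z(x,k)=1$ whenever $Z(\cdot,k-1)$ equals $1$ on $x+V$ or on $x-V$.

The family $(E_{x,k})$ is a union of families of the form $\{(x+u,kT+i)\text{ is bad}\}$, whose number depends only on $d$ and $R$. Each of them is $\beta$-sparse when the bad cells are. By Lemma~\ref{lem:sparse}(i) and Theorem~\ref{thm:toom}, if $\beta$ is small enough then
\[
P\big(\sigma_x(t)\not\ge\rho(x)\big)\le\varepsilon/4\quad\text{for all }x\text{ and }t.
\]
Using (P$_-$) in the same way, we get $P(\sigma_x(t)\not\le\rho(x))\le\varepsilon/4$. The ball $\Lambda_R$ has finitely many subsets, so one value $\beta\le\varepsilon/4$ works for all patterns protected by $F$. Choose the parameters as in Lemma~\ref{lem:badsparse} for this $\beta$.

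Let $t\ge1$. Suppose that the cell $(x,\lfloor t\rfloor)$ is good and that $x$ has no transport event in $[t-\tau,t]$. Then $x$ is at rest in state $q_x(t)$ at time $t$, and so it shows $\sigma_x(t)$. Transport events at $x$ have mean rate $(4d+2)N$. Therefore
\[
P\big(x\text{ shows }\rho(x)\text{ at time }t\big)\ge1-\frac\varepsilon2-\beta-(4d+2)N\tau\ge1-\varepsilon.
\]
Let $\mu_\rho$ be a limit point of the time averages of the law of $\eta(t)$. It is stationary by Lemma~\ref{lem:process}. It satisfies \eqref{eq:display}, because the event in question depends on a single site. The initial distribution is invariant under the translations that preserve $\rho$, and hence so is $\mu_\rho$. \hfill\qed

\subsection{Proof of Proposition~\ref{prop:unique}}\label{sec:unique}

Given the walkers, the conversions can be generated with the same rates as follows. Each walker carries a clock for each unimolecular conversion. While two walkers share a site, each of their two orderings carries a clock for each bimolecular conversion. Every clock rings at the rate constant of its conversion, which is performed if the species match. Say that two walkers \emph{meet} when one of their joint clocks rings. This happens at rate $2\|\kappa\|$ while they share a site.

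Run the process from two initial distributions in $\Law$, with the same walkers and the same clocks. Suppose that the two copies differ at $x$ at time $t$. Tracing the difference back, we find walkers $w_0,\dots,w_j$ and times $t>t_1>\dots>t_j>0$ such that $w_0$ is at $x$ at time $t$, the walkers $w_{i-1}$ and $w_i$ meet at time $t_i$, and $w_j$ is alive at time $0$. By erasing loops we may take the walkers to be distinct. At a given site and time, the walkers of age greater than $s$ have mean number $Ne^{-s}$. By the Mecke equation, the expected number of such sequences is
\[
\sum_{j\ge0}Ne^{-t}\frac{(2N\|\kappa\|t)^j}{j!}=Ne^{-(1-2N\|\kappa\|)t},
\]
which tends to $0$. So there is at most one stationary distribution in $\Law$. One exists by Lemma~\ref{lem:process}, and it is translation invariant because it is unique. \hfill\qed

\section{Sparse events and Toom's theorem}\label{sec:sparse}

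\begin{adefn}
A family of events $(E_c)$, indexed by cells, is $\beta$\emph{-sparse} if
\[
P\Big(\bigcap_{c\in\Gamma}E_c\Big)\le\beta^{|\Gamma|}
\]
for every finite set $\Gamma$ of cells.
\end{adefn}

\begin{alem}\label{lem:sparse}
Let $0<\beta\le1$.
\begin{itemize}
\item[(i)] The cellwise union of $j$ families, each of which is $\beta$-sparse, is $j\beta^{1/j}$-sparse. No independence between the families is required.
\item[(ii)] Suppose that $P(E_c)\le\beta$ for all $c$, and that the events of any set of cells at mutual $\ell^\infty$ distance greater than an integer $r$ are independent. Then the family is $\beta^{1/(r+1)^{d+1}}$-sparse.
\end{itemize}
\end{alem}

\begin{proof}
For (i), there are $j^{|\Gamma|}$ ways to assign a family to each cell of $\Gamma$, and in each of them some family receives at least $|\Gamma|/j$ cells. For (ii), some residue class modulo $r+1$ contains at least $|\Gamma|/(r+1)^{d+1}$ cells of $\Gamma$.
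\end{proof}

We use the following case of Toom's stability theorem \cite{toom}; see also \cite[Theorems 1 and 2]{gacs23}. Note that it requires neither independent errors nor a Markov property.

\begin{athm}[Toom]\label{thm:toom}
Let $V,V'\subset\Int^d$ be finite sets with disjoint convex hulls. For every $\varepsilon>0$ there is a $\beta>0$ with the following property. Let $Z(x,k)\in\{0,1\}$ be random variables with $Z(\cdot,0)\equiv1$, and let $(E_{x,k})$ be a $\beta$-sparse family of events. Suppose that, for $k\ge1$ and outside $E_{x,k}$, we have $Z(x,k)=1$ whenever $Z(\cdot,k-1)$ equals $1$ on all of $x+V$ or on all of $x+V'$. Then $P(Z(x,k)=0)\le\varepsilon$ for all $x$ and $k$.
\end{athm}

In Toom's formulation, the process follows a monotone rule except on a sparse set of cells, and the convex hulls of the sets that force the value $1$ have empty intersection. To recover the statement above, let $Z'(\cdot,0)\equiv1$. For $k\ge1$, let $Z'(x,k)=1$ exactly when $E_{x,k}$ does not occur and $Z'(\cdot,k-1)$ equals $1$ on $x+V$ or on $x+V'$. Toom's theorem applies to $Z'$, and $Z\ge Z'$ by induction on $k$.

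\end{document}
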